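\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{A short proof of a Fujita type theorem for quasilinear parabolic inequalities with convolution terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Filippucci and Ghergu on the nonexistence of nontrivial nonnegative solutions of
$$
u_t-L_\A u\ge (K\ast u^p)u^q\quad\mbox{in }\R^N\times(0,\infty),
$$
where $L_\A$ is weakly $m$-coercive and $K(x)\ge c|x|^{-\beta}$ at infinity. The inequality is tested only once, with a bounded function of $u$ times a cut off in space. This gives an ordinary differential inequality for the local mass, and nonexistence follows in the larger range $2\max\{1,m-1\}<p+q<m+(m-\beta)/N$. The same computation proves their theorem for $u_t+L_\A u$, without its additional integrability hypothesis.
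\end{abstract}

\noindent{\bf Keywords:} Quasilinear parabolic inequalities; convolution terms; Fujita exponent.

\medskip

\noindent{\bf 2020 AMS MSC:} 35K59, 35B33, 35B45, 35B53

\section{Introduction and the main results}

This note concerns nonnegative solutions of the two problems
\begin{equation}\tag{$P^\pm$}
\begin{cases}
u_t\pm L_\A u\ge (K\ast u^p)u^q &\mbox{in }\R^N\times(0,\infty),\\
u(\cdot,0)=u_0\ge 0 &\mbox{in }\R^N,
\end{cases}
\end{equation}
where $N\ge1$, $p,q>0$, $u_0\in L^1_{\rm loc}(\R^N)$ and the convolution acts in the space variable. The operator $L_\A u=\operatorname{div}\A(x,u,\nabla u)$ is given by a Carath\'eodory function $\A$ and is \emph{weakly $m$-coercive}: for some $m>1$ and $c_0>0$,
\begin{equation}\label{coer}
\A(x,z,\xi)\cdot\xi\ge c_0|\A(x,z,\xi)|^{m'},\qquad m'=\frac m{m-1},
\end{equation}
whenever $x,\xi\in\R^N$ and $z\ge0$. Examples are the $m$-Laplacian and, with $m=2$, the mean curvature operator. The kernel $K$ is positive and continuous in $\R^N\setminus\{0\}$, and there are $\beta,\rho,c>0$ such that
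\begin{equation}\label{ker}
\liminf_{x\to0}K(x)>0,\qquad K(x)\ge c|x|^{-\beta}\quad\mbox{for }|x|>\rho.
\end{equation}

Write $Q=\R^N\times(0,\infty)$. Following \cite{FG}, let $\mathcal S$ be the class of nonnegative $u\in W^{1,m}_{\rm loc}(Q)$ such that
\begin{enumerate}
\item[(i)] $|\A(x,u,\nabla u)|\in L^{m'}_{\rm loc}(Q)$;
\item[(ii)] $(K\ast u^p)u^q\in L^1_{\rm loc}(Q)$.
\end{enumerate}
We call $u\in\mathcal S$ a \emph{solution} of $(P^\pm)$ if
\begin{equation}\label{weak}
\iint_Q (K\ast u^p)u^q\varphi\,dx\,dt\le\iint_Q\big(u_t\varphi\mp\A(x,u,\nabla u)\cdot\nabla\varphi\big)\,dx\,dt
\end{equation}
for all nonnegative $\varphi\in C^1_c(Q)$. The definition in \cite{FG} also admits test functions that do not vanish at $t=0$, so every solution in that sense is a solution in ours. Our proofs make no use of the initial condition.

The subject goes back to Fujita \cite{Fuj}, who showed that $u_t-\Delta u=u^q$ has no positive global solution when $1<q<1+2/N$. Mitidieri and Pohozaev \cite{MP} treated quasilinear inequalities by their nonlinear capacity method, and Galaktionov and Levine \cite{GL} studied equations with nonlocal sources. Problems $(P^\pm)$ were introduced by Filippucci and Ghergu. Their main result \cite[Theorem 1.1]{FG} states that $(P^-)$ has no nontrivial solution in $\mathcal S$ if $0<\beta<m/2$, $m>(2N+1)/(N+1)$ and
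\begin{equation}\label{FGrange}
2\max\{1,m-1\}<p+q\le m-1+\frac{N-\beta+m}{N+\beta}.
\end{equation}
Its proof combines two families of space-time test functions, one of which contains a negative power of $u$ and has to be regularized. Three error terms are then balanced by the choice of a time scale, and equality in \eqref{FGrange} requires a further argument.

For linear operators one test function suffices, because all derivatives can be moved onto it; see \cite{FG2,FT}. In this way Fino and Torebek \cite{FT} improved \eqref{FGrange} to $2<p+q<2+(2-\beta)/N$ for the heat equation with $K(x)=|x|^{-\beta}$ and integrable data of positive mass. That argument is not available for a general operator $L_\A$.

Throughout we assume
\begin{equation}\label{low}
p+q>2\max\{1,m-1\}\qquad\mbox{and set}\qquad a=\frac{N-\beta+m}{p+q-m+1}.
\end{equation}
For $(P^-)$ we prove the following, where $B_R=\{x\in\R^N:|x|<R\}$.

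\begin{theorem}\label{th1}
Assume \eqref{low}. There is $C>0$ such that every solution $u\in\mathcal S$ of $(P^-)$ satisfies, for each $R\ge1$,
\begin{equation}\label{mass}
\int_{B_R}u(x,t)\,dx\le CR^{N-a}\quad\mbox{for a.e. }t>0.
\end{equation}
In particular, $(P^-)$ has no nontrivial solution in $\mathcal S$ if $a>N$, that is, if
\begin{equation}\label{range}
p+q<m+\frac{m-\beta}{N}.
\end{equation}
\end{theorem}

The upper bound in \eqref{FGrange} says exactly that $a\ge N+\beta$. Since $\beta>0$, Theorem \ref{th1} contains the whole of \cite[Theorem 1.1]{FG}, including the case of equality.

The exponent in \eqref{range} cannot be raised in general. Indeed, let $L_\A=\Delta$, $K(x)=|x|^{-\beta}$ with $\beta<N$, $q\ge1$ and $a<N$. The usual Gaussian $u=\varepsilon(1+t)^{-a/2}e^{-|x|^2/(4+4t)}$ satisfies
$$
u_t-\Delta u=\frac{N-a}{2}\,\frac u{1+t},\qquad (K\ast u^p)u^q\le C\varepsilon^{p+q-1}\frac u{1+t},
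$$
so it solves $(P^-)$ for small $\varepsilon>0$. We do not discuss the case $a=N$, which lies outside \eqref{FGrange}.

The idea of the proof is to test with $g(u)\psi^{2m}$, where $\psi$ is a cut off in space and $g$ decreases from $2$ to $1$. Since $g$ decreases, the flux can be absorbed. Since $g$ is comparable to $1$, the mass and the source keep their size, and no second test function is needed. The source is then bounded below by the square of an integral $J$, while the diffusion costs only a linear function of the \emph{same} integral.

The separate ingredients are known. The lower bound of the convolution term by the square of an integral of $u^{(p+q)/2}$ is taken from \cite{FG}. Absorbing the flux by Young's inequality is standard \cite{MP}, and bounded multipliers built from $(1+u)^{-d}$ are familiar from problems with measure data \cite{BDGO}. The reduction to an ordinary differential inequality is Kaplan's \cite{Kap}; for degenerate equations it has been combined with negative powers of the solution in \cite{AD,AT}.

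Taking $g$ increasing instead, we obtain the result for $(P^+)$.

\begin{theorem}\label{th2}
Assume \eqref{low} and $0<\beta<m$. Then $(P^+)$ has no nontrivial solution in $\mathcal S$.
\end{theorem}

This contains \cite[Theorem 1.5]{FG}, which assumes in addition that $\beta<m/2$ and that $(K\ast u^p)u^{q+\delta}$ is locally integrable for a suitable $\delta>0$.

\section{Proof of Theorem \ref{th1}}

By \eqref{low} we have
\begin{equation}\label{ld}
\ell:=\frac{p+q}2>1,\qquad d:=\frac{\ell}{m-1}-1>0.
\end{equation}
Fix $R\ge1$ and put
$$
B=B_{2R},\qquad \psi(x)=\Big(1-\frac{|x|}{2R}\Big)_+ .
$$
Thus $0\le\psi\le1$, $|\nabla\psi|\le1/(2R)$, and $\psi\ge1/2$ in $B_R$. In this section $c$ and $C$ are positive constants that may change from line to line and depend only on $N,m,p,q,c_0,\beta$ and $K$.

We state the first lemma for both signs, since the computation is the same.

\begin{lemma}\label{l1}
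Let $u\in\mathcal S$ be a solution of $(P^\pm)$. Let $g:[0,\infty)\to[0,\infty)$ be bounded and Lipschitz, and of class $C^1$ with $\pm g'>0$ on the set $\{g>0\}$. Put $H=g^m|g'|^{1-m}$ on that set and $H=0$ elsewhere, and define
$$
G(z)=\int_0^zg(s)\,ds,\qquad Y(t)=\int_BG(u)\psi^{2m}dx .
$$
Then $Y\in W^{1,1}_{\rm loc}(0,\infty)$ and, for a.e. $t>0$,
\begin{equation}\label{key}
Y'\ge cR^{-\beta}\Big(\int_Bu^\ell\sqrt{g(u)}\,\psi^m\,dx\Big)^2-CR^{-m}\int_BH(u)\psi^m\,dx,
\end{equation}
the first integral being finite.
\end{lemma}

\begin{proof}
Let $\phi=g(u)\psi^{2m}$ and write $\A=\A(x,u,\nabla u)$. The chain rule gives $Y\in W^{1,1}_{\rm loc}(0,\infty)$ and $Y'=\int_Bu_t\phi\,dx$. If $0\le\eta\in C^1_c(0,\infty)$, then $\eta(t)\phi$ is a nonnegative bounded function in $W^{1,m}(Q)$ with compact support. Its mollifications converge boundedly a.e. and in $W^{1,m}(Q)$, so by (i) and (ii) we may take $\varphi=\eta\phi$ in \eqref{weak}. As $\eta$ is arbitrary,
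\begin{equation}\label{slice}
\int_B(K\ast u^p)u^q\phi\,dx\le Y'\mp\int_B\A\cdot\nabla\phi\,dx\quad\mbox{for a.e. }t>0,
\end{equation}
with all terms finite.

We have $\nabla\phi=0$ a.e. where $\phi=0$. Where $\phi>0$, we use \eqref{coer} and Young's inequality in the form $bX-\alpha X^{m'}\le b^m\alpha^{1-m}$, for $b,X\ge0$ and $\alpha>0$, to get
$$
\mp\A\cdot\nabla\phi\le\frac mR\,g(u)\psi^{2m-1}|\A|-c_0|g'(u)|\psi^{2m}|\A|^{m'}\le CR^{-m}H(u)\psi^m.
$$
The power of $\psi$ here is $m(2m-1)+2m(1-m)=m$.

Next, $K$ has a positive infimum on $\{0<|x|\le\rho\}$, so \eqref{ker} gives $K(x-y)\ge cR^{-\beta}$ for distinct $x,y\in B$. By the Cauchy--Schwarz inequality,
\begin{align*}
\int_B(K\ast u^p)u^q\phi\,dx&\ge cR^{-\beta}\int_Bu^p\,dx\int_Bu^qg(u)\psi^{2m}\,dx\\
&\ge cR^{-\beta}\Big(\int_Bu^\ell\sqrt{g(u)}\,\psi^m\,dx\Big)^2.
\end{align*}
Inserting these two estimates in \eqref{slice} proves the lemma.
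\end{proof}

From now on $Y$ is identified with its locally absolutely continuous representative.

\begin{lemma}\label{l2}
Let $r>1$ and $\alpha,M>0$. If $y\ge0$ is locally absolutely continuous on $(0,\infty)$ and $y'\ge\alpha(y^r-M)$ a.e., then $y^r\le M$.
\end{lemma}

\begin{proof}
Suppose $y(t_0)^r>M$. Since $y$ increases on any interval where $y^r>M$, we have $y\ge y(t_0)$ on $[t_0,\infty)$. There $y'\ge\kappa y^r$ with $\kappa=\alpha(1-My(t_0)^{-r})>0$, that is, $(y^{1-r})'\le-(r-1)\kappa$. This is impossible for the positive function $y^{1-r}$ on a half-line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\lambda=R^{-a}$, so that $R^{N-\beta}\lambda^{p+q}=R^{-m}\lambda^{m-1}$. We apply Lemma \ref{l1} with
$$
g(z)=1+(1+z/\lambda)^{-d}.
$$
Since $1\le g\le2$ and $(1+d)(m-1)=\ell$, we have
$$
z\le G(z)\le2z,\qquad H(z)\le C\lambda^{m-1}\big(1+(z/\lambda)^\ell\big).
$$
Put
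$$
y(t)=\frac{Y(t)}{\lambda|B|},\qquad J(t)=\frac1{|B|}\int_B\Big(\frac u\lambda\Big)^\ell\psi^m\,dx .
$$
Then $J$ is finite a.e., and dividing \eqref{key} by $|B|$ gives
$$
\lambda y'\ge cR^{N-\beta}\lambda^{p+q}J^2-CR^{-m}\lambda^{m-1}(1+J)\ge cR^{-m}\lambda^{m-1}(J^2-C).
$$
By H\"older's inequality and $\psi\le1$ we have $y\le2J^{1/\ell}$. Hence
$$
y'\ge cR^{-m}\lambda^{m-2}\,(y^{p+q}-C),
$$
and Lemma \ref{l2} yields $y\le C$. Therefore, for a.e. $t>0$,
$$
\int_{B_R}u(x,t)\,dx\le4^mY(t)\le C\lambda|B|=CR^{N-a},
$$
which is \eqref{mass}. If $a>N$, we let $R\to\infty$ through the integers and obtain $u=0$ a.e. in $Q$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

We keep the notation $\ell,d,B,\psi$. Fix $\lambda>0$; the constants may now depend on $\lambda$, but not on $R$. Let $u\in\mathcal S$ solve $(P^+)$ and apply Lemma \ref{l1} with
$$
g(z)=0\quad\mbox{for }z\le\lambda,\qquad g(z)=1-(\lambda/z)^d\quad\mbox{for }z>\lambda .
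$$
The function $g$ is nondecreasing and $g\le1$. By \eqref{ld},
$$
H(z)=Cz^\ell g(z)^m\le Cz^\ell\sqrt{g(z)},\qquad G(z)\le zg(z)\le\lambda^{1-\ell}z^\ell\sqrt{g(z)} .
$$
Thus $I(t)=\int_Bu^\ell\sqrt{g(u)}\,\psi^m\,dx$ satisfies $Y\le CI$, and \eqref{key} together with Young's inequality gives
$$
Y'\ge cR^{-\beta}I^2-CR^{-m}I\ge cR^{-\beta}\big(Y^2-CR^{2(\beta-m)}\big).
$$
By Lemma \ref{l2},
$$
\int_{B_R}G(u(x,t))\,dx\le4^mY(t)\le CR^{\beta-m}\quad\mbox{for a.e. }t>0.
$$
Since $\beta<m$, letting $R\to\infty$ through the integers shows that $G(u)=0$, that is, $u\le\lambda$ a.e. in $Q$. As $\lambda>0$ was arbitrary, $u=0$ a.e. \qed

\end{document}
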